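# A short proof of the matrix theorem for 3iet preserving morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrož, Masáková and Pelantová proved that the incidence matrix $M$ of a morphism preserving three-interval exchange words satisfies $MEM^T=\pm E$ for a fixed skew-symmetric matrix $E$. They also proved that $\det M\in\{0,\pm1\}$, and that the determinant governs the degeneracy of the image words. We give a short, self-contained proof. We apply the morphism to two explicit pairs of words, and count letters in the first pair and inversions in the second. The only outside result used is the equidistribution of irrational rotations.

## 1. The theorem

Let $\lambda=(\alpha,\beta,\gamma)$ be a positive row vector and put $\ell=\alpha+\beta+\gamma$. The map $T_+$ of $[0,\ell)$ translates the intervals
$$I_A=[0,\alpha),\qquad I_B=[\alpha,\alpha+\beta),\qquad I_C=[\alpha+\beta,\ell)$$
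by $\beta+\gamma$, $\gamma-\alpha$ and $-\alpha-\beta$, respectively. The map $T_-$ of $(0,\ell]$ is defined in the same way, with intervals that are open on the left and closed on the right.

The *coding* of a point $s$ under $T=T_\pm$ is the word $(u_n)_{n\in\mathbb Z}$ defined by $T^n s\in I_{u_n}$. It is a *3iet word with parameters $\lambda$* if neither of its halves is eventually periodic. Shifts of 3iet words are 3iet words, and rescaling $\lambda$ and $s$ together does not change the coding. A 3iet word is *non-degenerate* if it has exactly $2n+1$ factors of length $n$ for every $n$, and *degenerate* otherwise.

For a finite word $w$, let $\Psi(w)=(|w|_A,|w|_B,|w|_C)$ count its letters. The *incidence matrix* $M$ of a morphism $\varphi$ of $\{A,B,C\}^*$ has rows $\Psi(\varphi(A))$, $\Psi(\varphi(B))$, $\Psi(\varphi(C))$, so that $\Psi(\varphi(w))=\Psi(w)M$. The morphism is *3iet preserving* if it maps every 3iet word to a 3iet word. Put
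$$E=\begin{pmatrix}0&1&1\\-1&0&1\\-1&-1&0\end{pmatrix},\qquad k=(1,-1,1).$$
Note that $kE=0$ and $Ek^T=0$.

**Theorem** ([1, Theorems A and B]). *Let $M$ be the incidence matrix of a 3iet preserving morphism $\varphi$.*

**(A)** *$MEM^T=\pm E$.*

**(B)** *$\det M\in\{0,\pm1\}$. If $\det M=0$, then $\varphi(u)$ is degenerate for every 3iet word $u$. If $\det M=\pm1$, then for every 3iet word $u$, the word $\varphi(u)$ is non-degenerate if and only if $u$ is.*

### Previous work

The only proof of the full theorem that I know of is the original one in [1]. It obtains (A) by a limiting argument from the theory of Sturmian morphisms due to Berstel, Mignosi and Séébold. For (B), it reduces to primitive morphisms and constructs a 3iet fixed point of a power of $\varphi$. It then uses Perron–Frobenius theory and Galois conjugation to identify this fixed point with a self-similar cut-and-project set, and proves a discrepancy estimate for such sets.

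Later papers give more information about subclasses. Primitive substitutions fixing a non-degenerate 3iet word are studied in [2, 3]. Hejda [5] determines the matrices of the ternarizations of pairs of Sturmian morphisms, and shows that ternarizations form a proper submonoid of the 3iet preserving morphisms.

### What is new

The contribution of this note is the proof. Both (A) and (B) follow from one elementary lemma about two 3iet words that differ in a finite block (Section 3). None of the tools just listed is needed. Moreover, to obtain $MEM^T=\pm E$ and $|\det M|\le1$, we apply the hypothesis on $\varphi$ to only four explicit words.

The facts in Section 2 are known, and are reproved for completeness. The rotation model goes back to Katok and Stepin [6]. For the degeneracy criterion, see [4]. The replacements $AC\to B$ and $B\to CA$ appear in the study of return itineraries in [7, Section 5]. The lattice $\Lambda$ of Section 4, and its use in the last step of the proof, come from [1].

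## 2. Three facts about codings

Let $R$ be the rotation by $\beta+\gamma$ of the circle $\mathbb R/L\mathbb Z$, where
$$L=\ell+\beta=(\alpha+\beta)+(\beta+\gamma).$$
Complete $I_A,I_B,I_C$ to a partition of the circle by the arc $I_D$ from $\ell$ to $L$, closed on the same side as the other three. Then $R(I_B)=I_D$. Also $T=R$ on $I_A\cup I_C$, and $T=R^2$ on $I_B$. Thus $T$ is the first return map of $R$ to the domain of $T$. The coding of $s$ is the four-letter coding of its $R$-orbit with the letters $D$ deleted.

**Fact 1.** *A coding is a 3iet word if and only if $\alpha+\beta$ and $\beta+\gamma$ are linearly independent over $\mathbb Q$. In that case each half of the orbit is dense in $[0,\ell]$, and each half of the word has letter frequencies $\lambda/\ell$.*

*Proof.* If the two numbers are dependent, then $R$ has finite order and the coding is periodic. Otherwise every half-orbit of $R$ is equidistributed, which gives the density and the frequencies. The frequencies are not all rational, so neither half is eventually periodic. ∎

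**Fact 2.** *For a 3iet word with parameters $\lambda$, the following are equivalent:*

1. *the word is degenerate;*
2. *$\alpha$ and $\alpha+\beta$ lie on the same orbit of $R$, or equivalently of $T$;*
3. *some column $z\in\mathbb Z^3$ satisfies $kz=1$ and $\lambda z=0$.*

*Proof.* By induction on $n$, the points with a given block $u_0\cdots u_{n-1}$ form an interval on which $T^n$ is a translation, and these intervals are obtained by cutting the domain at
$$T^{-i}\alpha,\quad T^{-i}(\alpha+\beta)\qquad(0\le i<n).$$
By density, the number of factors of length $n$ is the number of these intervals. If (2) holds, two cut points coincide for large $n$, so there are fewer than $2n+1$ intervals. If (2) fails, the $2n$ cut points are distinct, because $T$ has no periodic point. For the same reason, none of them is the endpoint $0=T_+(\alpha+\beta)$ or $\ell=T_-(\alpha)$. So there are $2n+1$ intervals. Hence (1) and (2) are equivalent.

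Condition (2) says that $\beta=m(\alpha+\beta)+n(\beta+\gamma)$ for some integers $m,n$. This is (3), with $z=(m,\,m+n-1,\,n)^T$. ∎

**Fact 3.** *Let $R$ be irrational and let $0<s<\ell$. The $T_+$-coding of $s$ is obtained from its $T_-$-coding by the following changes and no others:*

- *one replacement $AC\to B$, where the $R$-orbit of $s$ visits $\alpha$, if it does;*
- *one replacement $B\to CA$, where it visits $\alpha+\beta$, if it does.*

*The replaced blocks are disjoint, and each lies within one half ($n<0$ or $n\ge0$) of the word.*

*Proof.* The two partitions of the circle differ only at the four endpoints, which satisfy $R(\alpha)=\ell$ and $R(\alpha+\beta)=0$. They are coded as follows.

| consecutive points | partition for $T_-$ | partition for $T_+$ |
|---|---|---|
| $\alpha,\ \ell$ | $AC$ | $BD$ |
| $\alpha+\beta,\ 0$ | $BD$ | $CA$ |

An orbit passes through each pair at most once. Neither pair straddles the origin of the word, since $s\ne0,\ell$. Now delete the letters $D$. ∎

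### Two test pairs

Apply Fact 3 with $s=\alpha$. For $\lambda=(1,\sqrt2,\sqrt3)$, the orbit misses $\alpha+\beta$ by Fact 2. The two codings therefore have the form
$$x_1\,AC\,y_1\qquad\text{and}\qquad x_1\,B\,y_1. \tag{I}$$
For $\lambda=(1,\sqrt2,1+\sqrt2)$, we have $R(\ell)=\gamma=\alpha+\beta$. The orbit visits $\alpha,\ell,\alpha+\beta,0$ consecutively, so the two codings have the form
$$x_2\,ACB\,y_2\qquad\text{and}\qquad x_2\,BCA\,y_2. \tag{II}$$
Here the $x_i$ are left-infinite words and the $y_i$ are right-infinite words. By Fact 1, all four codings are 3iet words.

## 3. The key lemma

Index the rows and columns of $E$ by $A,B,C$. For a finite word $w=w_1\cdots w_n$, put
$$a(w)=\sum_{i<j}E_{w_iw_j}.$$
This is the number of pairs of letters in increasing order minus the number in decreasing order. It is the analogue of the signed area of a lattice path. For example,
$$a(AC)=a(ACB)=1,\qquad a(B)=0,\qquad a(CA)=a(BCA)=-1.$$
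Directly from the definition,
$$a(vw)=a(v)+a(w)+\Psi(v)E\,\Psi(w)^T. \tag{1}$$
Since $kE=0$ and $Ek^T=0$, it follows that
$$a(vpw)-a(vqw)=a(p)-a(q)\qquad\text{whenever }\Psi(p)-\Psi(q)\in\mathbb Zk. \tag{2}$$

**Lemma.** *If $xpy$ and $xqy$ are 3iet words, where $p$ and $q$ are finite, then*
$$\Psi(p)-\Psi(q)\in\{0,k,-k\}\qquad\text{and}\qquad|a(p)-a(q)|\le2.$$

*Proof.* Put the origin of both words just after $x$. By Fact 1, the letter frequencies of $x$ determine the parameters up to scale. So we may assume that both words have the same parameters.

Let $s$ and $s'$ be the points that they code. The two backward orbits undergo the same translations, namely those prescribed by $x$. Hence the second is the translate of the first by $s'-s$. Both have infimum $0$ by Fact 1, so $s=s'$.

If the two words use the same map $T_\pm$, then $py=qy$. Otherwise $s$ lies in both domains, so $0<s<\ell$ and Fact 3 applies. In either case, after exchanging $p$ and $q$ if necessary, $qy$ is obtained from $py$ by at most one replacement $AC\to B$ and at most one replacement $B\to CA$.

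Write $y=wy'$, with $w$ so long that the replaced blocks lie in $pw$. The replacements turn $pw$ into a finite word $r$ with $ry'=qwy'$. Since $y'$ is not periodic, $r$ and $qw$ have the same length, and so $r=qw$.

The replacement $AC\to B$ subtracts $k$ from $\Psi$, and $B\to CA$ adds $k$. This proves the first claim. By (2), each replacement lowers $a$ by exactly $1$. Using (2) once more,
$$|a(p)-a(q)|=|a(pw)-a(qw)|\le2. \qquad ∎$$

## 4. Proof of the theorem

We need not assume that $\varphi$ is non-erasing. It does not erase all three letters, and every letter occurs infinitely often in each half of a 3iet word. So $\varphi$ maps each half to an infinite word, and the Lemma applies to the images of the pairs (I) and (II).

**Step 1: count letters in the image of (I).** We have $\Psi(\varphi(AC))-\Psi(\varphi(B))=kM$. The Lemma gives
$$kM=dk\qquad\text{with } d\in\{0,\pm1\}.$$
Hence $M$ maps the lattice $\Lambda=\{z\in\mathbb Z^3: kz=0\}$ into itself, and acts on $\mathbb Z^3/\Lambda\cong\mathbb Z$ as multiplication by $d$. Put
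$$P=\begin{pmatrix}1&0\\1&1\\0&1\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\text{so that } E=PJP^T.$$
The columns of $P$ are a basis of $\Lambda$, so $MP=PN$ for an integer $2\times2$ matrix $N$. Let $\delta=\det N$. Since $NJN^T=\delta J$, we obtain
$$MEM^T=\delta E,\qquad \det M=d\,\delta. \tag{3}$$

**Step 2: count inversions in the image of (II).** By (3), $\Psi(\varphi(X))E\,\Psi(\varphi(Y))^T=\delta E_{XY}$ for all letters $X,Y$. So (1) gives, for every finite word $w$,
$$a(\varphi(w))=\sum_i a(\varphi(w_i))+\delta\,a(w).$$
Therefore
$$a(\varphi(ACB))-a(\varphi(BCA))=2\delta,$$
and the Lemma gives $|\delta|\le1$.

**Step 3: $\delta\neq0$.** Let $u$ be a 3iet word with parameters $\lambda$. By Fact 1,
$$\Psi(\varphi(u_0\cdots u_{n-1}))=\tfrac n\ell\,\lambda M+o(n).$$
So the 3iet word $\varphi(u)$ has parameters $\lambda M$, up to scale. By Fact 1 again, the two entries of $\lambda MP=\lambda PN$ are linearly independent over $\mathbb Q$. Thus $N$ annihilates no nonzero rational column, and $\delta\ne0$.

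Hence $\delta=\pm1$. Now (3) proves (A), and shows that $\det M=\pm d\in\{0,\pm1\}$.

**Step 4: degeneracy.** Let $u$ be any 3iet word, with parameters $\lambda$, and let $H=\{z\in\mathbb Z^3:kz=1\}$. By Fact 2, $u$ is degenerate if and only if $\lambda z=0$ for some $z\in H$. Likewise, $\varphi(u)$ is degenerate if and only if $\lambda Mz=0$ for some $z\in H$.

Suppose that $\det M=\pm1$. Then $d=\pm1$, so $dM\in GL_3(\mathbb Z)$ and $k(dM)=k$. Thus $dM$ permutes $H$, and the two conditions are equivalent.

Suppose that $\det M=0$. Then $d=0$. Take any $e\in H$. We have $Me\in\Lambda$ because $kM=0$, and $\Lambda=M\Lambda$ because $\delta=\pm1$. So $Me=Mz_0$ for some $z_0\in\Lambda$. The vector $z=e-z_0$ lies in $H$ and satisfies $Mz=0$. Hence $\varphi(u)$ is degenerate. This proves (B). ∎

**Remark.** In Step 3 we may take $u$ to be one of the test words. So the conclusions $MEM^T=\pm E$ and $|\det M|\le 1$ hold for every morphism that maps the four words (I) and (II) to 3iet words.
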